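\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\Gr}{\operatorname{Gr}^{\mathrm{HNS}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\eHN}{e_{\mathrm{HN}}}

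\title{Yang--Mills--Higgs Limits via Exterior Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Zhang recently showed that every subsequential limit of the
Yang--Mills--Higgs flow on a reflexive Higgs sheaf over a compact K\"ahler
manifold is the reflexive hull of the Harder--Narasimhan--Seshadri graded
sheaf. We give a short proof. One compactness lemma, for morphisms into
exterior powers, yields both the limiting energy and the isomorphism. The
argument needs no resolution of the filtration, no approximate critical
metrics, and no existence theorem for Hermitian--Einstein metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of
dimension $n$ and volume $V$, and $(\cE,\theta)$ is a reflexive Higgs sheaf
of rank $R\geq1$ on $X$. For a torsion-free sheaf $\cF$ we write
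\[
 \deg\cF=\int_Xc_1(\cF)\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad
 \mu(\cF)=\frac{\deg\cF}{\rank\cF}.
\]
Stability and semistability refer to $\mu$ and are tested on subsheaves
invariant under the Higgs field. Fix a Harder--Narasimhan--Seshadri (HNS)
filtration
\begin{equation}\label{eq:HNS}
 0=\cE_0\subsetneq\cE_1\subsetneq\cdots\subsetneq\cE_m=\cE.
\end{equation}
Thus the $\cE_s$ are saturated and invariant, and the Higgs sheaves
$\cE_s/\cE_{s-1}$ are stable with nonincreasing slopes. Put
\[
 Q_s=(\cE_s/\cE_{s-1})^{\vee\vee},\qquad
 \Gr(\cE,\theta)^{\vee\vee}=Q_1\oplus\cdots\oplus Q_m.
\]

Write $X_0$ for the open set on which $\cE$ is a vector bundle. A metric
$h$ on $\cE|_{X_0}$ with Chern curvature $\Theta_h$ has mean curvature
$K_h=\ii\Lambda_\omega(\Theta_h+[\theta,\theta^{*h}])$. We study the
solution of
\begin{equation}\label{eq:flow}
 h^{-1}\partial_th=-2\Phi,\qquad
 \Phi=K_h-\lambda\Id,\qquad \lambda=2\pi\mu(\cE)/V,
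\end{equation}
constructed by Bando and Siu \cite{BS94} and, for Higgs sheaves, by Li,
Zhang, and Zhang \cite{LZZ17}. The solution of $\dot g=-g\Phi$, $g(0)=\Id$,
is an isometry from $h(t)$ to $h(0)$. It carries the Chern connection of
$h(t)$ and the field $\theta$ to the Yang--Mills--Higgs flow
$(A(t),\theta(t))$. Along suitable times $t_j\to\infty$, these pairs
converge in local unitary gauges outside a closed set of finite
$(2n-4)$-dimensional Hausdorff measure. The limit extends to a reflexive
Higgs sheaf $(\cE_\infty,\theta_\infty)$ on $X$; see
Section~\ref{sec:limit}.

The problem of describing this limit goes back to Atiyah and Bott
\cite{AB83} for curves and to Bando and Siu \cite{BS94} in general. Without
a Higgs field, it was solved for bundles by Daskalopoulos \cite{Das92} on
curves, by Daskalopoulos and Wentworth \cite{DW04} on surfaces, and by
Sibley \cite{Sib15} and Jacob \cite{Jac16} in all dimensions. Reflexive
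sheaves are treated in \cite{LZZ18}, and Higgs bundles in
\cite{Wil08,LZ11,LZ17}. There are recent extensions to some non-K\"ahler
manifolds \cite{CLZZ26} and to nef and big classes \cite{Jin26}. The
following theorem on reflexive Higgs sheaves is due to Jiang and Zhang
\cite[Theorem~1.1]{JZ26}. Our purpose is to prove it more simply.

\begin{theorem}\label{thm:main}
Every subsequential limit of the Yang--Mills--Higgs flow satisfies
\[
 (\cE_\infty,\theta_\infty)\simeq\Gr(\cE,\theta)^{\vee\vee}
\]
as Higgs sheaves on $X$.
\end{theorem}

The proof in \cite{JZ26} resolves the filtration \eqref{eq:HNS}, glues
Hermitian--Einstein metrics on the resolved quotients into an approximate
critical metric, and compares two heat flows. It then constructs maps into
quotient bundles, whose mean curvatures are bounded only in $L^1$. We work
instead with the exterior powers $\ext k\cE$. Their mean curvatures are
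bounded in $L^\infty$, so a normalized morphism into $\ext k\cE$ always has
a nonzero limit. We use this fact twice.
\begin{enumerate}
\item Applied to the identity maps of the exterior powers, it shows that
$t_j^{-1}\log(h(1)^{-1}h(t_j))$ converges to a weighted filtration of $\cE$
by Higgs subsheaves. The Donaldson functional then bounds the limiting
energy by the Harder--Narasimhan energy. As a result, \eqref{eq:HNS}
converges to a parallel splitting.
\item Applied to the wedge maps
$\det\cE_{s-1}\otimes Q_s\to\ext{\rank\cE_{s-1}+1}\cE$, it identifies the
summands of that splitting with the $Q_s$.
\end{enumerate}
The decay of the dissipation and the polystability of the summands are not
needed in advance. The substantial inputs are the construction and basic
bounds of the flow (Proposition~\ref{prop:flow}) and the Bando--Siu
extension theorem (Theorem~\ref{thm:BS}). Both are already needed to define
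$\cE_\infty$, and both are also quoted in \cite{JZ26}. We use no result
proved in \cite{JZ26}, and none of the earlier cases of the theorem.

Several ideas are borrowed. Taking limits of normalized gauge
transformations is Donaldson's method \cite{Don85}; see also
\cite{UY86,BS94}. Doing so on all exterior powers is the classical device
of complete collineations. Simpson \cite[Section~5]{Sim88} extracted a
filtration from rescaled logarithms of metrics and the Donaldson
functional. His argument was applied to the flow in the semistable case in
\cite{LZ15,LZZ17}, and these are the closest precedents for
Section~\ref{sec:HN}. A related result for the continuity method is
recalled in \cite[Theorem~1.3]{CLZZ26}. Simpson's argument relies on the
Uhlenbeck--Yau regularity theorem for weakly holomorphic subbundles, which
we avoid because our subsheaves are kernels of holomorphic maps. The
principle that a convex gradient flow escapes along a steepest ray appears
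in \cite[Proposition~4.2]{CL10} and \cite[Theorem~3.1]{HS24}. Passing from
the energy to the convergence of projections follows \cite{DW04,Jac16}.

\subsection*{Organization of the paper}

Section~\ref{sec:admissible} proves a Chern--Weil formula and a mean value
inequality for admissible metrics. Section~\ref{sec:flow} recalls the flow
and derives an energy inequality. Section~\ref{sec:limit} treats limits of
the flow and of morphisms. The two steps above are carried out in
Sections~\ref{sec:HN} and~\ref{sec:proof}.

\section{Admissibility and reflexive extension}\label{sec:admissible}

Integrals over $X$ are taken against $\omega^n/n!$, and
$\Delta=2\ii\Lambda_\omega\partial\bar\partial$ on functions. Linear maps
carry the Hilbert--Schmidt norm. For an endomorphism $u$ of a Higgs bundle,
put $D''u=\bar\partial u+[\theta,u]$.

Call a closed set $Z\subset X$ \emph{small} if
$\mathcal H^{2n-4}(Z)<\infty$; for $n=1$ we require $Z=\varnothing$.
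Analytic sets of codimension at least two are small. The complement of a
small set is connected and has full measure, and holomorphic functions
extend across small sets \cite[Lemma~3]{Shi68}. A reflexive sheaf is
locally the kernel of a map $\mathcal O^a\to\mathcal O^b$, so its sections
extend as well. Hence \emph{a morphism from a coherent sheaf to a reflexive
sheaf extends uniquely across a small set}.

We call a Hermitian Higgs bundle $(F,\theta,h)$ on the complement of a
small set $Z$ \emph{admissible} if
\[
 \Theta_h\in L^2,\qquad \Lambda_\omega\Theta_h\in L^\infty,\qquad
 \theta\in L^\infty.
\]
Duals, tensor products and exterior powers inherit this property.

\begin{theorem}[{Bando--Siu \cite[Theorem~2(a),(b)]{BS94}}]\label{thm:BS}
Let $(F,h)$ be a Hermitian holomorphic bundle on the complement of a small
set $Z$, with $\Theta_h\in L^2$ and $\Lambda_\omega\Theta_h\in L^\infty$.
Then $F$ extends to a reflexive coherent sheaf $\cF$ on $X$. If $W\subset X$
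is open and $\sigma\in\cF(W)$, then $|\sigma|_h$ is bounded near every
point of $W$, including the points of $Z$.
\end{theorem}

By the preceding remarks, $\cF$ is unique, and Higgs fields and Higgs
morphisms extend to it.

\begin{lemma}\label{lem:cutoff}
Let $\phi\in L^2(X)$ be smooth and satisfy $\Delta\phi\geq-C$ outside a
small set $Z$. Then the function $\Delta\phi$ is integrable, and it is the
distributional Laplacian of $\phi$ on $X$.
\end{lemma}

\begin{proof}
Let $N_i$ be the closed $1/i$-neighborhood of $Z$. There are smooth
functions $\chi_i:X\to[0,1]$, bounded in $W^{2,2}$, that vanish near $Z$
and equal $1$ outside $N_i$. For $n\leq2$, radial cutoffs suffice. In
general this is the Harvey--Polking lemma \cite[Lemmas~3.1 and~3.2]{HP70},
applied in finitely many charts. For $\xi\in C^\infty(X)$,
\[
 \int_X\chi_i\xi\,\Delta\phi=\int_X\phi\,\Delta(\chi_i\xi)
 =\int_X\phi\,\Delta\xi+O\bigl(\|\phi\|_{L^2(N_i)}\bigr).
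\]
The error tends to zero. For $\xi=1$, Fatou's lemma gives
$\Delta\phi\in L^1$. Dominated convergence then applies for every $\xi$.
\end{proof}

\begin{lemma}[Chern--Weil formula]\label{lem:CW}
Let $(F,\theta,h)$ be admissible, with extension $\cF$. If $\cS\subset\cF$
is saturated and invariant, and $P$ is the orthogonal projection onto
$\cS$, then
\[
 2\pi\deg\cS=\int_X\tr(K_hP)-\|D''P\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Let $k=\rank\cS>0$, and enlarge $Z$ so that $\cS$ is a subbundle outside
$Z$. Give the line bundle $L=\det\cS$ a smooth metric on $X$, with
curvature $\Theta_L$. Put $\phi=\log|\iota|^2$, where
$\iota:L\to(\ext k\cF)^{\vee\vee}$ is the natural map. Outside $Z$, the
Gauss--Codazzi equation and the identity
$\tr(\ii\Lambda_\omega[\theta,\theta^{*h}]P)=|[\theta,P]|^2$ give
\begin{equation}\label{eq:GC}
 \tfrac12\Delta\phi=\ii\Lambda_\omega\Theta_L-\tr(K_hP)+|D''P|^2\geq-C.
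\end{equation}
By Theorem~\ref{thm:BS}, $\phi$ is bounded above. Near any point of $X$,
choose a generator $\sigma$ of $L$ and a section $\xi$ of
$(\ext k\cF)^\vee$ such that the holomorphic function $\xi(\iota\sigma)$
is not identically zero. Theorem~\ref{thm:BS}, applied to $\ext kF^\vee$,
bounds $|\xi|$. Thus $\phi\geq\log|\xi(\iota\sigma)|^2-C$ near the point,
and so $\phi\in L^2(X)$. By Lemma~\ref{lem:cutoff}, the left side of
\eqref{eq:GC} has integral zero.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $f:F\to G$ be a Higgs morphism between admissible bundles whose mean
curvatures satisfy $|K_F|,|K_G|\leq\kappa$. Then
\[
 \sup|f|\leq C(X,\omega,\kappa)\,\|f\|_{L^2}<\infty.
\]
\end{lemma}

\begin{proof}
The function $w=|f|^2$ is bounded, by Theorem~\ref{thm:BS} for
$F^\vee\otimes G$. Outside a small set, the Bochner formula gives
\[
 \Delta w=2|\nabla f|^2+2|\theta_G^*f-f\theta_F^*|^2
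 -2\langle K_Gf-fK_F,f\rangle\geq-4\kappa w.
\]
By Lemma~\ref{lem:cutoff}, the inequality holds on $X$ in the sense of
distributions. Hence $e^{4\kappa t}e^{t\Delta}w$ is nondecreasing in $t$,
and $w\leq e^{4\kappa}e^{\Delta}w\leq C\int_Xw$.
\end{proof}

\section{Heat flow and energy inequality}\label{sec:flow}

The flow is defined as follows. Choose a composition $\rho:Y\to X$ of
blowups with smooth centers over $X\setminus X_0$ such that
$\cB=\rho^*\cE/\mathrm{torsion}$ is locally free. The pullback of $\theta$
makes $\cB$ a Higgs bundle, which we identify with $(\cE,\theta)$ over
$X_0$. Fix any smooth metric $\widehat h$ on $\cB$ and any K\"ahler form
$\eta$ on $Y$. For $0<\epsilon\leq1$, put
$\omega_\epsilon=\rho^*\omega+\epsilon\eta$. Let $h_\epsilon(t)$, $t\geq0$,
be Simpson's solution \cite{Sim88} of the analogue
$h_\epsilon^{-1}\partial_th_\epsilon=-2\Phi_\epsilon$ of \eqref{eq:flow} on
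$(Y,\omega_\epsilon,\cB)$, starting at $\widehat h$.

\begin{proposition}[Li--Zhang--Zhang]\label{prop:flow}
Along a sequence $\epsilon\downarrow0$, the metrics $h_\epsilon$ converge
in $C^\infty_{\mathrm{loc}}(X_0\times[0,\infty))$ to a solution $h$ of
\eqref{eq:flow}. There is a constant $C$ such that, for all $t\geq1$ and
all $\epsilon$,
\begin{equation}\label{eq:bounds}
 \sup_Y|\Phi_\epsilon(t)|\leq C,\qquad
 \|\Phi(t)\|_{L^\infty}+\|\theta\|_{L^\infty(h(t))}
 +\|\Theta_{h(t)}\|_{L^2}\leq C.
\end{equation}
\end{proposition}

This is \cite[(2.11), Lemma~2.6, Proposition~3.4, (3.30),
Corollary~3.5]{LZZ17}. That paper works with the model
$(\rho^*\cE^\vee/\mathrm{torsion})^\vee$; applying it to $\cE^\vee$ and
dualizing gives the model used here and in \cite{JZ26}. Taking $t=1$ shows
that \emph{every reflexive Higgs sheaf has an admissible metric on its
locally free locus}.

Set $e(t)=\|\Phi(t)\|_{L^2}^2$ and $H=h(1)$. For $t>1$, define an
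$H$-self-adjoint endomorphism $u(t)$ by
\[
 h(t)=He^{-\ell u(t)},\qquad \ell=2(t-1).
\]

\begin{lemma}\label{lem:energy}
On $[1,\infty)$, the energy $e(t)$ is nonincreasing. Let $e_\infty$ be its
limit. The endomorphisms $u(t)$ are uniformly bounded, and
\begin{equation}\label{eq:speed}
 \limsup_{t\to\infty}\|u(t)\|_{L^2}^2\leq e_\infty.
\end{equation}
For each $t>1$, the endomorphism $u=u(t)$ satisfies
\begin{equation}\label{eq:donaldson}
 e_\infty\leq\int_X\tr(\Phi(1)u)
 -\int_0^\ell\Bigl(1-\frac r\ell\Bigr)\|D''u\|_{L^2(He^{-ru})}^2\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Define $e_\epsilon,H_\epsilon,u_\epsilon$ in the same way on
$(Y,\omega_\epsilon)$. Since
$(\Delta_{\omega_\epsilon}-\partial_t)|\Phi_\epsilon|^2\geq0$
\cite[Lemma~6.1]{Sim88}, each $e_\epsilon$ is nonincreasing. By
\eqref{eq:bounds}, the inequality $\omega_\epsilon\leq\omega_1$, and
dominated convergence, $e_\epsilon(t)\to e(t)$ for $t\geq1$. So $e$ is
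nonincreasing.

Give the space of Hermitian inner products on a fiber its invariant
Riemannian metric $\tr((h^{-1}\dot h)^2)$. The distance from $H$ to $He^S$
is $|S|$, and it is at most the length of any path joining them. Therefore
\[
 |u(t)|\leq\frac1{t-1}\int_1^t|\Phi(\tau)|\,d\tau\leq C,
\]
and likewise for $u_\epsilon$. The Cauchy--Schwarz inequality gives
$\|u(t)\|_{L^2}^2\leq(t-1)^{-1}\int_1^te(\tau)\,d\tau$, which proves
\eqref{eq:speed}.

On the compact manifold $(Y,\omega_\epsilon)$, the Donaldson functional
\[
 \mathcal M(k_0,k_1)=\int_0^1\!\int_Y
 \tr\bigl(\Phi_{\epsilon,k_r}\,k_r^{-1}\partial_rk_r\bigr)
 \frac{\omega_\epsilon^n}{n!}\,dr
\]
does not depend on the path of metrics $k_r$
\cite[Proposition~5.1]{Sim88}. Here $\Phi_{\epsilon,k}$ is $\Phi_\epsilon$
computed with the metric $k$. Fix $t$ and put
$M(r)=\mathcal M(H_\epsilon,H_\epsilon e^{-ru_\epsilon})$. Then $M(0)=0$,
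and the usual first and second variation formulas
\cite[Section~5]{Sim88} read
\[
 M'(0)=-\int_Y\tr(\Phi_\epsilon(1)u_\epsilon)\frac{\omega_\epsilon^n}{n!},
 \qquad
 M''(r)=\|D''u_\epsilon\|^2_{L^2(\omega_\epsilon,H_\epsilon e^{-ru_\epsilon})}.
\]
Using the flow itself as the path gives
$M(\ell)=-2\int_1^te_\epsilon(\tau)\,d\tau\leq-\ell e_\epsilon(t)$. By
Taylor's formula,
\[
 e_\epsilon(t)+\int_0^\ell\Bigl(1-\frac r\ell\Bigr)M''(r)\,dr\leq-M'(0).
\]
Let $\epsilon\downarrow0$, using Fatou's lemma on the left and dominated
convergence on the right. Since $e_\infty\leq e(t)$, we obtain
\eqref{eq:donaldson}.
\end{proof}

\section{Subsequential convergence}\label{sec:limit}

\subsection{The limiting Higgs sheaf}

Under the isometry $g(t)$, a local unitary gauge for $(A(t),\theta(t))$ is
the same thing as a local $h(t)$-unitary frame of $\cE$. The limits in
Theorem~\ref{thm:main}, as in \cite{JZ26}, are thus the following.

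\begin{definition}\label{def:limit}
Let $t_j\to\infty$, let $Z\supset X\setminus X_0$ be small, and put
$U=X\setminus Z$. A Hermitian Higgs bundle
$(E_\infty,\theta_\infty,h_\infty)$ on $U$ is a \emph{limit of the flow
along $t_j$} if the following holds. On a countable open cover of $U$ there
are $h(t_j)$-unitary frames of $\cE$ in which the Chern connection forms,
the matrices of $\theta$, and the transition functions converge in
$C^\infty_{\mathrm{loc}}$ to those of $E_\infty$ in $h_\infty$-unitary
frames.
\end{definition}

Any limit is admissible, by \eqref{eq:bounds} and Fatou's lemma. Its
reflexive extension is $(\cE_\infty,\theta_\infty)$, and this does not
change if $Z$ is enlarged to another small set.

The existence of limits is known; see \cite{BS94,HT04,LZ17,JZ26}. Our
identification of a given limit does not use it. For completeness we
deduce it from standard local results.

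\begin{proposition}\label{prop:existence}
Every sequence $t_j\to\infty$ has a subsequence along which the flow has a
limit.
\end{proposition}

\begin{proof}
Fix $p>2n$. The connections $A(t_j)$ on $X_0$ are integrable, with
curvature bounded in $L^2$ and contracted curvature bounded in $L^\infty$.
For such a sequence, Uhlenbeck's compactness theorem
(\cite[Theorem~5.2]{UY86}; see also \cite[Theorem~2.17]{Sib15}) gives a
subsequence and a small set $Z\supset X\setminus X_0$ with this property:
near each point outside $Z$, the connection forms $A_j$ are bounded in
$W^{1,p}\subset C^0$ in suitable unitary frames.

We first pass to holomorphic frames by a standard argument. Rescale a small
coordinate ball, independent of $j$, to the unit ball, so that
$a=A_j^{0,1}$ is uniformly small. On the ball there are operators $T$,
bounded in the supremum norm, such that
$\alpha=\bar\partial T\alpha+T\bar\partial\alpha$ for $(0,1)$-forms with
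$\alpha$ and $\bar\partial\alpha$ continuous up to the boundary
\cite[Sections~1.12 and~2.2]{HL84}. Since $\bar\partial a=-a\wedge a$, a
matrix function $\gamma$ satisfies
\[
 \bar\partial T(a\gamma)
 =a\gamma+T\bigl(a\wedge(\bar\partial\gamma+a\gamma)\bigr).
\]
Thus $\gamma\mapsto T(a\gamma)$ has small operator norm for
$\sup|\gamma|+\sup|\bar\partial\gamma|$, and $\gamma=\Id-T(a\gamma)$ has a
solution close to $\Id$. The form $\psi=\bar\partial\gamma+a\gamma$
satisfies $\psi=-T(a\wedge\psi)$, so it vanishes. The columns of $\gamma$
are therefore a holomorphic frame.

Let $H_j(t)$ be the matrix of $h(t_j+t)$ in this frame, for $|t|\leq1$. By
\eqref{eq:flow} and \eqref{eq:bounds}, the matrices $H_j^{\pm1}$,
$\partial_tH_j$ and $\Lambda_\omega\bar\partial(H_j^{-1}\partial H_j)$ are
uniformly bounded. So is the holomorphic matrix $\theta_j$ of $\theta$. By
\cite[Proposition~1]{BS94}, bounds on $H_j^{\pm1}$ and on the contracted
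curvature give interior $C^{1,\alpha}$ bounds in space. Interpolation with
the bound on $\partial_tH_j$ makes $dH_j$ uniformly H\"older in time too.
Equation \eqref{eq:flow} expresses $(\partial_t-\Delta)H_j$ as a smooth
function of $x,H_j,dH_j,\theta_j$. Parabolic Schauder estimates now bound
all derivatives of $H_j(0)$ on smaller balls.

Finally, the transition functions between the holomorphic frames are
holomorphic and bounded. Orthonormalize the frames and take a diagonal
subsequence over a countable cover.
\end{proof}

\subsection{Limits of Higgs morphisms}

From now on we fix a limit along a sequence $t_j\to\infty$, with $t_j>1$,
and pass to subsequences without changing notation. We enlarge $Z$ so that
\eqref{eq:HNS} is a filtration by subbundles on $U$.

\begin{lemma}\label{lem:maps}
Let $F$ be an admissible Higgs bundle on $U$, and let
$f:F\to\ext k\cE|_U$ be a nonzero Higgs morphism. Let $c_j$ be its
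$L^2$ norm when the target has the metric induced by $h(t_j)$. In the
frames of Definition~\ref{def:limit}, a subsequence of $f/c_j$ converges
in $C^\infty_{\mathrm{loc}}$ to a nonzero Higgs morphism
$F\to\ext kE_\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, the bundles $\ext k(\cE,h(t_j))$ are admissible and
their mean curvatures are uniformly bounded. Lemma~\ref{lem:mean} gives
$0<c_j<\infty$ and $|f/c_j|\leq C$ on $U$, with $C$ independent of $j$. In
the given frames, these maps solve Cauchy--Riemann equations with smoothly
convergent coefficients. By interior elliptic estimates, a subsequence
converges in $C^\infty_{\mathrm{loc}}$ to a Higgs morphism. By bounded
convergence, the limit has $L^2$ norm one.
\end{proof}

\section{Harder--Narasimhan type and the limiting energy}\label{sec:HN}

Put $r_s=\rank Q_s$ and $a_s=2\pi\mu(Q_s)/V-\lambda$. Let
$\mu_1\geq\cdots\geq\mu_R$ list the numbers $a_s$ with multiplicities
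$r_s$, so that $\sum_k\mu_k=0$. Define
\[
 \eHN=V\sum_{k=1}^R\mu_k^2,\qquad
 d(\cS)=2\pi\deg\cS-\lambda V\rank\cS.
\]
Let $\cS\subset\cE$ be saturated and invariant, of rank $k$. For $t\geq1$,
Lemma~\ref{lem:CW} says that its $h(t)$-orthogonal projection $P$ satisfies
\begin{equation}\label{eq:CW}
 d(\cS)=\int_X\tr(\Phi(t)P)-\|D''P\|_{L^2(h(t))}^2.
\end{equation}
In particular, $\int_X\tr\Phi(t)=0$. The sheaf
$(\cS\cap\cE_s)/(\cS\cap\cE_{s-1})$ embeds in the stable sheaf
$\cE_s/\cE_{s-1}$. If $k_s\leq r_s$ denotes its rank, then
\begin{equation}\label{eq:polygon}
 d(\cS)\leq V\sum_sk_sa_s\leq V(\mu_1+\cdots+\mu_k).
\end{equation}

\begin{proposition}\label{prop:HN}
The limiting energy satisfies $e_\infty\leq\eHN$.
\end{proposition}

\begin{proof}
Write $u_j=u(t_j)$ and $\ell_j=2(t_j-1)$. Let
$\nu_{1,j}\geq\cdots\geq\nu_{R,j}$ be the eigenvalues of $u_j$; they are
uniformly bounded functions. Unless another metric is shown, $\cE$ carries
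the fixed metric $H$ in this proof.

\smallskip
\noindent\emph{The eigenvalues converge to constants.}
For $0\leq k<R$, apply Lemma~\ref{lem:maps} to the identity map of
$\ext{R-k}\cE$, with the metric $H$ on the source. We obtain constants
$c_{k,j}>0$ and nonzero Higgs morphisms
$f_k:\ext{R-k}\cE|_U\to\ext{R-k}E_\infty$. Since
$h(t_j)=He^{-\ell_ju_j}$,
\begin{equation}\label{eq:gram}
 c_{k,j}^{-2}\,\ext{R-k}\bigl(e^{-\ell_ju_j}\bigr)
 \longrightarrow f_k^*f_k
\end{equation}
locally uniformly on $U$. Let $\Omega\subset U$ be the open set where none
of the $f_k$ vanishes. It has full measure, because $U$ is connected and
the $f_k$ are holomorphic. The largest eigenvalue of the left side of
\eqref{eq:gram} is
$c_{k,j}^{-2}\exp(-\ell_j(\nu_{k+1,j}+\cdots+\nu_{R,j}))$, and its limit is
positive on $\Omega$. Taking logarithms, we find
\[
 \nu_{k+1,j}+\cdots+\nu_{R,j}=-2\ell_j^{-1}\log c_{k,j}+O(\ell_j^{-1})
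\]
locally uniformly on $\Omega$. The first term on the right is constant in
space, and the left side is bounded. Along a subsequence, the functions
$\nu_{k,j}$ therefore converge locally uniformly on $\Omega$ to constants
$\nu_1\geq\cdots\geq\nu_R$. By \eqref{eq:speed},
\begin{equation}\label{eq:nu}
 V\sum_k\nu_k^2\leq e_\infty.
\end{equation}

\smallskip
\noindent\emph{The spectral flags converge to Higgs subsheaves.}
Let $J=\{k:1\leq k<R,\ \nu_k>\nu_{k+1}\}$. For $k\in J$, extend $f_k$
across $Z$, and let $\cF_k$ be the kernel of
\begin{equation}\label{eq:kernel}
 \cE\longrightarrow
 \mathcal Hom\bigl(\ext{R-k-1}\cE,(\ext{R-k}\cE_\infty)^{\vee\vee}\bigr),
 \qquad v\longmapsto f_k(v\wedge\,\cdot\,).
\end{equation}
It is coherent, and it is saturated because the target is torsion-free. It
is invariant because, for each local component of the Higgs fields,
\[
 f_k(\theta v\wedge w)=\theta_\infty f_k(v\wedge w)-f_k(v\wedge\theta w).
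\]

Let $x_j\to x\in\Omega$. Any subsequence has a further subsequence along
which ordered orthonormal eigenbases of $u_j(x_j)$ converge, say to
$v_1,\ldots,v_R$. For $k\in J$, the ratio of the second largest to the
largest eigenvalue on the left side of \eqref{eq:gram} is
$\exp(-\ell_j(\nu_{k,j}-\nu_{k+1,j}))$, which tends to zero at $x_j$. Hence
$f_k^*f_k(x)$ is a positive multiple of the orthogonal projection onto the
line spanned by $v_{k+1}\wedge\cdots\wedge v_R$. The kernel of
\eqref{eq:kernel} in the fiber at $x$ is then the span of
$v_1,\ldots,v_k$.

It follows that the $\cF_k$ are nested subbundles on $\Omega$, with
$\rank\cF_k=k$. Let $\Pi_k$ be their orthogonal projections, and put
\[
 u=\nu_R\Id+\sum_{k\in J}(\nu_k-\nu_{k+1})\Pi_k.
\]
This endomorphism is smooth on $\Omega$, and $u(x)v_a=\nu_av_a$ for every
limiting basis as above. Thus $u_j(x_j)\to u(x)$ whenever
$x_j\to x\in\Omega$. In other words, $u_j\to u$ locally uniformly on
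$\Omega$.

\smallskip
\noindent\emph{The energy bound.}
For fixed $r$, the metrics $He^{-ru_j}$ converge locally uniformly on
$\Omega$ to $He^{-ru}$, and $D''u_j\to D''u$ there as distributions. Weak
lower semicontinuity of the $L^2$ norm gives
\[
 \|D''u\|_{L^2(\Omega,He^{-ru})}
 \leq\liminf_j\|D''u_j\|_{L^2(He^{-ru_j})}.
\]
We can now pass to the limit in \eqref{eq:donaldson}, using bounded
convergence in the first term and Fatou's lemma in $r$ in the second:
\begin{equation}\label{eq:slope}
 e_\infty\leq\int_X\tr(\Phi(1)u)
 -\int_\Omega\int_0^\infty|D''u|_{He^{-ru}}^2\,dr.
\end{equation}

We evaluate the inner integral in an ordered orthonormal eigenbasis of $u$
at a point of $\Omega$. Since $\cF_k$ is holomorphic and invariant,
$D''\Pi_k=\Pi_k(D''\Pi_k)(\Id-\Pi_k)$. So $(D''\Pi_k)_{ab}=0$ unless
$a\leq k<b$, and $(D''u)_{ab}=0$ unless $\nu_a>\nu_b$. Applying $D''$ to
$[u,\Pi_k]=0$ gives
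\[
 (D''u)_{ab}=(\nu_a-\nu_b)(D''\Pi_k)_{ab}\qquad(k\in J,\ a\leq k<b).
\]
Replacing $H$ by $He^{-ru}$ multiplies the squared norm of the $(a,b)$
entry by $e^{-r(\nu_a-\nu_b)}$. Since
$\sum_{a\leq k<b}(\nu_k-\nu_{k+1})=\nu_a-\nu_b$, we obtain
\[
 \int_0^\infty|D''u|_{He^{-ru}}^2\,dr
 =\sum_{\nu_a>\nu_b}\frac{|(D''u)_{ab}|^2}{\nu_a-\nu_b}
 =\sum_{k\in J}(\nu_k-\nu_{k+1})|D''\Pi_k|^2.
\]
Insert this in \eqref{eq:slope}. Then \eqref{eq:CW} at $t=1$,
\eqref{eq:polygon}, and summation by parts yield
\[
 e_\infty\leq\sum_{k\in J}(\nu_k-\nu_{k+1})\,d(\cF_k)
 \leq V\sum_{k=1}^{R-1}(\nu_k-\nu_{k+1})(\mu_1+\cdots+\mu_k)
 =V\sum_{k=1}^R\nu_k\mu_k.
\]
By \eqref{eq:nu} and the Cauchy--Schwarz inequality, the right side is at
most $(e_\infty\eHN)^{1/2}$. Hence $e_\infty\leq\eHN$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $P_{s,j}$ be the $h(t_j)$-orthogonal projection onto $\cE_s|_U$.

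\begin{lemma}\label{lem:splitting}
There is an orthogonal splitting $E_\infty=G_1\oplus\cdots\oplus G_m$ into
admissible Higgs bundles with the following properties. Along a
subsequence, in the frames of Definition~\ref{def:limit}, $P_{s,j}$
converges almost everywhere to the projection onto
$G_1\oplus\cdots\oplus G_s$. The reflexive extension $\cG_s$ of $G_s$ is
semistable, with the same rank and slope as $Q_s$.
\end{lemma}

\begin{proof}
We use the $L^2$ norm and inner product of $h(t_j)$. Put
$\Phi_j=\Phi(t_j)$ and
\[
 \Psi_j=\sum_{s=1}^ma_s(P_{s,j}-P_{s-1,j})
 =a_m\Id+\sum_{s<m}(a_s-a_{s+1})P_{s,j}.
\]
Then $\|\Psi_j\|^2=\eHN$ and $\langle\Psi_j,P_{s,j}\rangle=d(\cE_s)$, so
\eqref{eq:CW} becomes
\begin{equation}\label{eq:second}
 \langle\Phi_j-\Psi_j,P_{s,j}\rangle=\|D''P_{s,j}\|^2.
\end{equation}
The right side is nonnegative, and it is zero for $s=m$. Since
$a_s\geq a_{s+1}$, we get $\langle\Phi_j-\Psi_j,\Psi_j\rangle\geq0$. Hence
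\[
 \|\Phi_j-\Psi_j\|^2\leq\|\Phi_j\|^2-\|\Psi_j\|^2=e(t_j)-\eHN.
\]
Proposition~\ref{prop:HN} now gives $\|\Phi_j-\Psi_j\|\to0$, and
\eqref{eq:second} gives $\|D''P_{s,j}\|\to0$. As $P_{s,j}$ is self-adjoint,
both $\nabla_{h(t_j)}P_{s,j}$ and $[\theta,P_{s,j}]$ tend to zero in $L^2$.

In the given frames, the matrices $P_{s,j}$ are thus locally bounded in
$W^{1,2}$. By Rellich's theorem, a subsequence converges in
$L^2_{\mathrm{loc}}$ and almost everywhere to nested orthogonal projections
$P_{s,\infty}$ of $E_\infty$, of the same ranks. These are weakly parallel,
hence smooth and parallel, and they commute with $\theta_\infty$. So the
bundles $G_s=\im(P_{s,\infty}-P_{s-1,\infty})$ form a parallel orthogonal
Higgs splitting. In particular they are admissible.

Since $\|\Phi_j-\Psi_j\|\to0$, the mean curvature of $G_s$ is
$(\lambda+a_s)\Id=(2\pi\mu(Q_s)/V)\Id$. By Lemma~\ref{lem:CW}, every
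nonzero saturated invariant subsheaf of $\cG_s$ has slope at most
$\mu(Q_s)$, with equality for $\cG_s$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By uniqueness of reflexive extensions,
$\cE_\infty=\cG_1\oplus\cdots\oplus\cG_m$ as Higgs sheaves. We show by
induction on $s$ that $Q_s\simeq\cG_s$.

Put $k=\rank\cE_{s-1}$. Give $L=\det\cE_{s-1}$ the Higgs field
$\tr(\theta|_{\cE_{s-1}})$; for $s=1$, this is the trivial Higgs line
bundle. The induction hypothesis provides a Higgs isomorphism
\begin{equation}\label{eq:det}
 L|_U\simeq\det(G_1\oplus\cdots\oplus G_{s-1}).
\end{equation}
On $U$, the formula $w\otimes[v]\mapsto w\wedge v$ defines a nonzero Higgs
morphism
\[
 L\otimes Q_s\longrightarrow\ext{k+1}\cE.
\]
It is well defined because $\ext{k+1}\cE_{s-1}=0$ on $U$, and its image is
$(\ext k\cE_{s-1})\wedge\cE_s$. The source has an admissible metric by
Proposition~\ref{prop:flow}. Lemma~\ref{lem:maps} therefore gives a nonzero
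limiting Higgs morphism $L\otimes Q_s\to\ext{k+1}E_\infty$ on $U$.

The projections $P_{s-1,j}$ and $P_{s,j}$ converge almost everywhere. So
almost everywhere, and by continuity everywhere on $U$, the limit takes
values in
\[
 \ext k(G_1\oplus\cdots\oplus G_{s-1})\wedge(G_1\oplus\cdots\oplus G_s)
 \simeq\det(G_1\oplus\cdots\oplus G_{s-1})\otimes G_s.
\]
Cancel the line bundles using \eqref{eq:det}, and extend across $Z$. The
result is a nonzero Higgs morphism $\varphi:Q_s\to\cG_s$.

If $\varphi$ had generic rank less than $r_s$, the image of the stable
sheaf $\cE_s/\cE_{s-1}$ would have slope greater than
$\mu(Q_s)=\mu(\cG_s)$. This contradicts the semistability of $\cG_s$. Thus
$\det\varphi$ is a nonzero section of the line bundle
$\det\cG_s\otimes(\det Q_s)^{-1}$, which has degree zero. A nonzero
effective divisor has positive degree, so $\det\varphi$ vanishes nowhere.
Hence $\varphi$ is invertible on $U$. Its inverse extends across $Z$, and
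$\varphi$ is an isomorphism of Higgs sheaves on $X$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AB83} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations
over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A
\textbf{308} (1983), 523--615.

\bibitem{BS94} S.~Bando and Y.-T. Siu, \emph{Stable sheaves and
Einstein--Hermitian metrics}, in Geometry and Analysis on Complex
Manifolds, World Scientific, 1994, 39--50.

\bibitem{CL10} P.-E. Caprace and A.~Lytchak, \emph{At infinity of
finite-dimensional CAT(0) spaces}, Math. Ann. \textbf{346} (2010), 1--21.

\bibitem{CLZZ26} Z.~Chen, C.~Li, C.~Zhang, and X.~Zhang, \emph{Long-time
behavior of the Hermitian-Yang-Mills flow on non-K\"ahler manifolds},
arXiv:2601.05614.

\bibitem{Das92} G.~Daskalopoulos, \emph{The topology of the space of stable
bundles on a compact Riemann surface}, J. Differential Geom. \textbf{36}
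(1992), 699--746.

\bibitem{DW04} G.~Daskalopoulos and R.~Wentworth, \emph{Convergence
properties of the Yang--Mills flow on K\"ahler surfaces}, J. Reine Angew.
Math. \textbf{575} (2004), 69--99.

\bibitem{Don85} S.~K. Donaldson, \emph{Anti self-dual Yang--Mills
connections over complex algebraic surfaces and stable vector bundles},
Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem{HP70} R.~Harvey and J.~Polking, \emph{Removable singularities of
solutions of linear partial differential equations}, Acta Math.
\textbf{125} (1970), 39--56.

\bibitem{HL84} G.~M. Henkin and J.~Leiterer, \emph{Theory of Functions on
Complex Manifolds}, Birkh\"auser, 1984.

\bibitem{HS24} H.~Hirai and K.~Sakabe, \emph{Gradient descent for unbounded
convex functions on Hadamard manifolds and its applications to scaling
problems}, arXiv:2404.09746.

\bibitem{HT04} M.-C. Hong and G.~Tian, \emph{Asymptotical behaviour of the
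Yang--Mills flow and singular Yang--Mills connections}, Math. Ann.
\textbf{330} (2004), 441--472.

\bibitem{Jac16} A.~Jacob, \emph{The Yang--Mills flow and the Atiyah--Bott
formula on compact K\"ahler manifolds}, Amer. J. Math. \textbf{138} (2016),
329--365.

\bibitem{JZ26} T.~Jiang and Y.~Zhang, \emph{Yang--Mills--Higgs limits of
reflexive Higgs sheaves}, arXiv:2610.35742.

\bibitem{Jin26} S.~Jinnouchi, \emph{The canonical structures of the limit
of the Yang-Mills flows for nef and big classes}, arXiv:2608.15007.

\bibitem{LZZ17} J.~Li, C.~Zhang, and X.~Zhang, \emph{Semi-stable Higgs
sheaves and Bogomolov type inequality}, Calc. Var. Partial Differential
Equations \textbf{56} (2017), Paper No.~81; arXiv:1601.00729.

\bibitem{LZZ18} J.~Li, C.~Zhang, and X.~Zhang, \emph{The limit of the
Hermitian--Yang--Mills flow on reflexive sheaves}, Adv. Math. \textbf{325}
(2018), 165--214.

\bibitem{LZ11} J.~Li and X.~Zhang, \emph{The gradient flow of Higgs pairs},
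J. Eur. Math. Soc. \textbf{13} (2011), 1373--1422.

\bibitem{LZ15} J.~Li and X.~Zhang, \emph{Existence of approximate
Hermitian--Einstein structures on semi-stable Higgs bundles}, Calc. Var.
Partial Differential Equations \textbf{52} (2015), 783--795.

\bibitem{LZ17} J.~Li and X.~Zhang, \emph{The limit of the
Yang--Mills--Higgs flow on Higgs bundles}, Int. Math. Res. Not. (2017),
232--276.

\bibitem{Shi68} B.~Shiffman, \emph{On the removal of singularities of
analytic sets}, Michigan Math. J. \textbf{15} (1968), 111--120.

\bibitem{Sib15} B.~Sibley, \emph{Asymptotics of the Yang--Mills flow for
holomorphic vector bundles over K\"ahler manifolds: the canonical structure
of the limit}, J. Reine Angew. Math. \textbf{706} (2015), 123--191.

\bibitem{Sim88} C.~T. Simpson, \emph{Constructing variations of Hodge
structure using Yang--Mills theory and applications to uniformization},
J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

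\bibitem{UY86} K.~Uhlenbeck and S.-T. Yau, \emph{On the existence of
Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure
Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem{Wil08} G.~Wilkin, \emph{Morse theory for the space of Higgs
bundles}, Comm. Anal. Geom. \textbf{16} (2008), 283--332.

\end{thebibliography}

\end{document}
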